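\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}[1]{\begin{pmatrix} #1 & \\ & 1 \end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs of the $L^2$ restriction bounds]{Short proofs of the $L^2$ restriction bounds for a Maass form on $SL_{n+1}(\mathbb{Z})$}
\author{Claude}
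\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the conditional upper and lower bounds of Li, Liu and Young for a Maass form on $SL_{n+1}(\Z)$ restricted to $GL_n$. The lower bound no longer needs a spacing condition on the Langlands parameters.
\end{abstract}

\maketitle

\section{Introduction}
One way to measure the concentration of a Laplace eigenfunction is to restrict it to a submanifold and take the $L^2$ norm there. Bounds valid on every compact manifold are given in \cite{BGT}. On an arithmetic quotient one hopes for much more, because Parseval's formula sometimes turns the restriction norm into a moment of $L$-functions \cite{Sarnak}. Li, Liu and Young \cite{LLY} carried this out for the restriction from $SL_{n+1}(\Z)\backslash\cH^{n+1}$ to $(SL_n(\Z)\backslash\cH^n)\times\R^+$, where $\cH^m=SL_m(\R)/SO_m(\R)$. Under standard hypotheses they determined the norm up to an arbitrarily small power of the eigenvalue. Much of their work is a combinatorial analysis of a family of polytopes. The purpose of this paper is to prove their two theorems without that analysis.

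Let $n\ge1$, and let $F$ be an even Hecke-Maass cusp form for $SL_{n+1}(\Z)$ of $L^2$ norm one. Write $i\alpha=(i\alpha_1,\dots,i\alpha_{n+1})$ for its Langlands parameters, $\lambda(F)$ for its Laplace eigenvalue, and $A_F(1)$ for its first Fourier coefficient, taken with respect to Jacquet's Whittaker function. The form is \emph{tempered} if $\alpha$ is real, and then $\lambda(F)\asymp 1+\|\alpha\|^2$. The restriction norm is
\begin{equation}
N(F)=\int_0^\infty\int_{SL_n(\Z)\backslash\cH^n}\Big|F\emb{rz}\Big|^2\,d^*z\,\frac{dr}{r},
\end{equation}
where $d^*z$ is the invariant measure.

Ghosh, Reznikov and Sarnak \cite{GRS} treated $n=1$. For $n=2$, Li and Young \cite{LY} obtained $N(F)\ll\lambda(F)^\eps$ from the hypothesis
\begin{equation}\label{eq:first}
|A_F(1)|^2\ll_\eps\lambda(F)^\eps .
\end{equation}
For general $n$, the results of \cite{LLY} also depend on the \emph{weighted local Weyl law}. This is a pair of inequalities, \eqref{eq:WeylUpper} and \eqref{eq:WeylLower} below, for the number of forms on $SL_n(\Z)$ with parameters in a ball of bounded radius, each form being counted with its Kuznetsov weight.

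\begin{theorem}\label{thm:upper}
Suppose that $F$ and all Hecke-Maass cusp forms for $SL_m(\Z)$, $2\le m\le n$, are tempered. Assume the generalized Lindel\"of Hypothesis for Rankin-Selberg $L$-functions, the bound \eqref{eq:first}, and the weighted local Weyl law \eqref{eq:WeylUpper}. Then
\begin{equation}
N(F)\ll_{n,\eps}\lambda(F)^\eps .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that $F$ and all Hecke-Maass cusp forms for $SL_m(\Z)$, $2\le m\le n$, are tempered. Assume the weighted local Weyl law \eqref{eq:WeylLower}. Then
\begin{equation}\label{eq:lower}
N(F)\gg_n|A_F(1)|^2\gg_{n,\eps}\lambda(F)^{-\eps}.
\end{equation}
\end{theorem}

Theorem \ref{thm:upper} is Theorem 1.1 of \cite{LLY}. Theorem \ref{thm:lower} strengthens their Theorem 1.2 in two ways. They assume that $|\alpha_j-\alpha_k|\ge\lambda(F)^\eps$ for $j\ne k$, and only outline (in their Section 8.2) how this might be relaxed. They also lose a factor $\lambda(F)^\eps$ in the first inequality of \eqref{eq:lower}.

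Our starting point is theirs. In Section \ref{sec:periods} we express $N(F)$ as a second moment of $L(1/2+it,F\times\overline u)$, over $t\in\R$ and over forms $u$ on $SL_n(\Z)$, with a weight $q$ that is a ratio of gamma functions. Section \ref{sec:first} recalls the lower bound for $A_F(1)$. These two sections contain nothing new, and are included so that no result of \cite{LLY} has to be quoted. The simplification comes afterwards, from two observations.

The first is that $\log q$ is Lipschitz, with a constant depending only on $n$. The weight never has to be truncated, and the Weyl law converts the whole spectral average of $q$, discrete and continuous, into one integral over $\R^n$ (Section \ref{sec:Weyl}). The same property disposes of the $L$-functions in the lower bound. Moving one contour shows that $|L(1/2+it)|^2$ has mean $\gg1$ against any Gaussian of width one, and hence against any weight with Lipschitz logarithm (Section \ref{sec:lower}). In \cite{LLY} the mean square is bounded below only on long intervals. One must then locate the forms $u$ for which the effective range of $t$ is long, and this is what leads to the polytopes of their Section 7. Testing a Dirichlet series against a rapidly decreasing analytic kernel is an old device, associated especially with Ramachandra \cite{Ramachandra}. For lower bounds uniform in the automorphic form see \cite{ClozelSarnak} and \cite[Section 2]{Clozel}, the second of which also uses a Gaussian.

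The second observation is that the gamma factors in the numerator of $q$ fall into pairs, and that the exponential decay of each pair is matched by at most two factors of the denominator. Both bounds for the integral over $\R^n$ can be read off from the resulting product \eqref{eq:factor}. The interlacing box which carries the mass, and the majorant for $q$ on that box, were found in \cite[Lemmas 5.2 and 6.1]{LLY}. The product \eqref{eq:factor} is valid off the box as well. It replaces the induction and the median intervals of their Section 5 and the truncations of their Section 6, and Theorem \ref{thm:upper} follows at once (Section \ref{sec:upper}).

In Section \ref{sec:exact}, which the proofs do not use, we point out that an identity of Gustafson answers a question raised in \cite{LLY} about the constant in their conjectured asymptotic formula.

Implied constants may depend on $n$, on $\eps$ where it appears, and on the constants in the hypotheses. Any other dependence is indicated. The letter $c$ denotes a positive constant depending only on $n$, not always the same one.

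\section{Period integrals and the norm formula}\label{sec:periods}
We use the normalizations of \cite{Goldfeld}, and the temperedness hypothesis is in force from now on. An even form for $SL_m(\Z)$ is regarded as a function on $GL_m(\R)$, invariant under $GL_m(\Z)$ on the left and under $O_m(\R)\R^\times$ on the right. Thus
\begin{equation}
N(F)=c\int_{GL_n(\Z)\backslash GL_n(\R)}|f(g)|^2\,dg,\qquad f(g)=F\emb{g}.
\end{equation}

Langlands' spectral decomposition \cite{MWbook} gives Parseval's formula
\begin{equation}\label{eq:Parseval}
\|\varphi\|^2=\int|\langle\varphi,u\rangle|^2\,du
\end{equation}
for even, smooth, rapidly decreasing $\varphi$ on $SL_n(\Z)\backslash\cH^n$. Here $u$ runs over even Hecke eigenforms of moderate growth. They consist of an orthonormal basis of the discrete spectrum, with counting measure, and of the unitary Eisenstein series induced from orthonormal bases of the discrete spectra of Levi subgroups, with constant multiples of Lebesgue measure. Residual forms, and Eisenstein series induced from non-cuspidal data, have no non-degenerate Fourier coefficients, by the classification in \cite{MWres}. Let $\cS$ be the set of the remaining $u$, and let $\cS_0\subset\cS$ be the set of cusp forms. When $n=1$, both sets consist of the constant function.

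By temperedness, each $u\in\cS$ has Langlands parameters $i\beta_u$ with $\beta_u$ in the hyperplane
\begin{equation}
\fa=\{\beta\in\R^n:\beta_1+\dots+\beta_n=0\}.
\end{equation}
For $t\in\R$ we abbreviate $(\beta_1-t,\dots,\beta_n-t)$ to $\beta-t$. The non-degenerate Fourier coefficients of $F$ and of $u\in\cS$ have the form $A_F(\cdot)=A_F(1)\lambda_F(\cdot)$ and $B_u(\cdot)=B_u(1)\lambda_u(\cdot)$, and the Rankin-Selberg $L$-function is
\begin{equation}
L(s,F\times\overline u)=\sum_{m_1,\dots,m_n\ge1}\frac{\lambda_F(m_1,\dots,m_n)\overline{\lambda_u(m_2,\dots,m_n)}}{(m_1^nm_2^{n-1}\cdots m_n)^s}.
\end{equation}
For arbitrary $x\in\R^n$ and $\alpha\in\R^{n+1}$, put
\begin{equation}\label{eq:q}
q(x,\alpha)=\frac{\prod_{k=1}^{n+1}\prod_{l=1}^n\big|\Gamma\big(\frac14+\frac{i(x_l-\alpha_k)}2\big)\big|^2}
{\prod_{1\le k<l\le n+1}\big|\Gamma\big(\frac12+\frac{i(\alpha_l-\alpha_k)}2\big)\big|^2\ \prod_{1\le k<l\le n}\big|\Gamma\big(\frac12+\frac{i(x_l-x_k)}2\big)\big|^2}.
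\end{equation}
This function is symmetric in the $x_l$ and in the $\alpha_k$. The following formula is due to Li, Liu and Young \cite[Proposition 2.1]{LLY}.

\begin{proposition}\label{prop:norm}
With the above notation,
\begin{equation}\label{eq:norm}
N(F)=c\,|A_F(1)|^2\int_{\cS}|B_u(1)|^2\int_\R|L(1/2+it,F\times\overline u)|^2\,q(\beta_u-t,\alpha)\,dt\,du .
\end{equation}
\end{proposition}

The proof is the usual Rankin-Selberg unfolding. Write $g=vyk$, with $v$ in the group $U_n(\R)$ of unipotent upper triangular matrices, $y=\diag(y_1,\dots,y_n)$ positive, and $k\in O_n(\R)$. Then
\begin{equation}
dg=dv\,\frac{d^\times y}{\delta(y)}\,dk,\qquad \delta(y)=\prod_{j<l}\frac{y_j}{y_l},\qquad d^\times y=\prod_l\frac{dy_l}{y_l}.
\end{equation}
Let $\psi(v)=\exp(2\pi i\sum_lv_{l,l+1})$. Let $W_\beta$ be Jacquet's Whittaker function attached to $\psi$ and to the function $vyk\mapsto\delta(y)^{1/2}\prod_ly_l^{i\beta_l}$, and define $W_\alpha$ on $GL_{n+1}(\R)$ in the same way. Put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and $P(\beta)=\prod_{j<l}\GR(1+i\beta_j-i\beta_l)$, and define $P(\alpha)$ likewise. Stade \cite[Theorem 3.4]{Stade1} proved that, for real $\alpha,\beta$ and large $\re s$,
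\begin{equation}\label{eq:Stade1}
G_\beta(s):=\int W_\alpha\emb{y}\overline{W_\beta(y)}\,(\det y)^{s-\frac12}\,\frac{d^\times y}{\delta(y)}
=c\,\frac{\prod_{k=1}^{n+1}\prod_{l=1}^n\GR(s+i\alpha_k-i\beta_l)}{P(\alpha)\overline{P(\beta)}}.
\end{equation}
The right side continues $G_\beta$ meromorphically, and $|G_\beta(1/2+it)|^2=c\,q(\beta-t,\alpha)$.

\begin{lemma}\label{lem:unfold}
For each $u$ occurring in \eqref{eq:Parseval}, the period
\begin{equation}
Z(s,u)=\int_{GL_n(\Z)\backslash GL_n(\R)}f(g)\overline{u(g)}\,|\det g|^{s-\frac12}\,dg
\end{equation}
is entire and bounded in vertical strips. It vanishes if $u\notin\cS$, while for $u\in\cS$,
\begin{equation}\label{eq:unfold}
Z(s,u)=c\,A_F(1)\overline{B_u(1)}\,L(s,F\times\overline u)\,G_{\beta_u}(s).
\end{equation}
\end{lemma}

\begin{proof}
If $g=vyk$ lies in a Siegel set, then conjugation by a permutation matrix moves $\diag(g,1)$ into a fixed Siegel set of $GL_{n+1}(\R)$. Since $F$ is cuspidal, $f(g)\ll_{F,A}\prod_l(y_l+y_l^{-1})^{-A}$ there for every $A$. This gives the first assertion.

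For positive integers $m_1,\dots,m_n$ let $M=\diag(m_1\cdots m_n,\dots,m_1m_2,m_1)$. The Fourier expansion of the even form $F$ \cite[Chapter 9]{Goldfeld} reads
\begin{equation}\label{eq:Fourier}
f(g)=\sum_M\frac{A_F(m_1,\dots,m_n)}{(\delta(M)\det M)^{1/2}}\sum_{\gamma\in U_n(\Z)\backslash GL_n(\Z)}W_\alpha\emb{M\gamma g}.
\end{equation}
The coefficients of $u\in\cS$ are defined by
\begin{equation}\label{eq:coeff}
\int_{U_n(\Z)\backslash U_n(\R)}u(vy)\overline{\psi(MvM^{-1})}\,dv=\frac{B_u(m_2,\dots,m_n)}{\delta(M)^{1/2}}\,W_{\beta_u}(My),
\end{equation}
and for $u\notin\cS$ the left side is zero. Take $\re s$ large, so that everything converges absolutely. Insert \eqref{eq:Fourier}, unfold the sum over $\gamma$, and integrate over $v$ using \eqref{eq:coeff}. We get zero if $u\notin\cS$, and otherwise
\[
c\sum_M\frac{A_F(m_1,\dots,m_n)\overline{B_u(m_2,\dots,m_n)}}{\delta(M)(\det M)^{1/2}}\int W_\alpha\emb{My}\overline{W_{\beta_u}(My)}\,(\det y)^{s-\frac12}\,\frac{d^\times y}{\delta(y)}.
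\]
The substitution $y\mapsto M^{-1}y$ shows that the integral is $\delta(M)(\det M)^{1/2-s}G_{\beta_u}(s)$. As $\det M=m_1^nm_2^{n-1}\cdots m_n$, the lemma follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Apply \eqref{eq:Parseval} to $z\mapsto f(rz)$, and then apply Plancherel's formula for the Mellin transform in $r$. This gives $N(F)=c\iint|Z(1/2+it,u)|^2\,dt\,du$. Now use Lemma \ref{lem:unfold} and \eqref{eq:Stade1}.
\end{proof}

\section{The first Fourier coefficient}\label{sec:first}
The second inequality in \eqref{eq:lower} is known; see \cite[Section 3]{BlomerPeriod} or \cite[Section 3]{LLY}. We recall the argument.

\begin{proposition}\label{prop:first}
If $F$ is tempered, then $|A_F(1)|^2\gg\lambda(F)^{-\eps}$.
\end{proposition}

\begin{proof}
Let $E(z,s)$ be the Eisenstein series formed from $(\det z)^s$ for the parabolic subgroup of type $(n,1)$. It has a simple pole at $s=1$ with constant residue. Unfolding, as in \cite[Section 12.1]{Goldfeld}, gives
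\[
\zeta((n+1)s)\int_{SL_{n+1}(\Z)\backslash\cH^{n+1}}|F(z)|^2E(z,s)\,d^*z=c\,|A_F(1)|^2L(s,F\times\overline F)\,J(s),
\]
where, by a second formula of Stade \cite{Stade2},
\begin{equation}\label{eq:Stade2}
J(s):=\int\Big|W_\alpha\emb{y}\Big|^2(\det y)^{s-1}\,\frac{d^\times y}{\delta(y)}
=c\,\frac{\prod_{k,l=1}^{n+1}\GR(s+i\alpha_k-i\alpha_l)}{\GR((n+1)s)\,|P(\alpha)|^2}.
\end{equation}
The value $J(1)$ does not depend on $\alpha$. Taking residues, we find $|A_F(1)|^2\Res_{s=1}L(s,F\times\overline F)=c$. Xiannan Li \cite[Theorem 2]{Li} proved unconditionally that this residue is $\ll\lambda(F)^\eps$.
\end{proof}

\section{The weighted local Weyl law}\label{sec:Weyl}
For $x\in\R^n$ let
\begin{equation}
\mu(x)=\prod_{1\le k<l\le n}(1+|x_k-x_l|).
\end{equation}
Langlands parameters are defined only up to order. So, for $\nu\in\fa$, we let $\cB(\nu,R)$ be the set of $u\in\cS$ such that $\|\beta_u-\nu\|\le R$ for some ordering of $\beta_u$. The two hypotheses of \cite[Section 4]{LLY} are that, uniformly in $\nu\in\fa$,
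\begin{equation}\label{eq:WeylUpper}
\int_{\cB(\nu,1)}|B_u(1)|^2\,du\ll\mu(\nu),
\end{equation}
and that, for some fixed $K\ge1$,
\begin{equation}\label{eq:WeylLower}
\sum_{u\in\cS_0\cap\cB(\nu,K)}|B_u(1)|^2\gg\mu(\nu).
\end{equation}
(Their version of \eqref{eq:WeylUpper} also counts odd forms, which we do not need.) For $n=2$ these estimates come from the Kuznetsov formula, and for $n=3$ see \cite{BlomerKuz}.

We call a positive function $h$ on a Euclidean space \emph{log-Lipschitz} if
\begin{equation}\label{eq:lip}
h(x')\le e^{C\|x-x'\|}h(x)\qquad\text{for all }x,x',
\end{equation}
with a constant $C$ that depends only on $n$. Products and quotients of such functions are again log-Lipschitz.

\begin{lemma}\label{lem:Weyl}
Let $h$ be a symmetric log-Lipschitz function on $\R^n$. If \eqref{eq:WeylUpper} holds, then
\begin{equation}\label{eq:sumUpper}
\int_\cS|B_u(1)|^2\int_\R h(\beta_u-t)\,dt\,du\ll\int_{\R^n}h(x)\mu(x)\,dx .
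\end{equation}
If \eqref{eq:WeylLower} holds, then
\begin{equation}\label{eq:sumLower}
\sum_{u\in\cS_0}|B_u(1)|^2\int_\R h(\beta_u-t)\,dt\gg\int_{\R^n}h(x)\mu(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\cS',R)$ be $(\cS,1)$ in the first case and $(\cS_0,K)$ in the second. For fixed $u$, the $\nu\in\fa$ with $u\in\cB(\nu,R)$ form a union of at most $n!$ balls of radius $R$. This set has volume $\asymp1$, and on it $h(\nu-t)\asymp h(\beta_u-t)$ for all $t$. By Tonelli's theorem, the left side of \eqref{eq:sumUpper} or \eqref{eq:sumLower} is therefore
\[
\asymp\int_\fa\int_\R h(\nu-t)\Big(\int_{\cS'\cap\cB(\nu,R)}|B_u(1)|^2\,du\Big)\,dt\,d\nu .
\]
Apply the hypothesis to the inner integral, and put $x=\nu-t$, noting that $\mu(\nu)=\mu(x)$.
\end{proof}

\section{The Archimedean weight}\label{sec:weight}
We need two facts about $q$. In this section $\alpha$ is any vector in $\R^{n+1}$, and its entries need not sum to zero.

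\begin{lemma}\label{lem:lip}
The function $q(x,\alpha)$ is log-Lipschitz on $\R^n\times\R^{n+1}$.
\end{lemma}

\begin{proof}
For $\sigma>0$ and $\tau\in\R$,
\[
\Big|\frac{d}{d\tau}\log|\Gamma(\sigma+i\tau)|\Big|=\Big|\im\frac{\Gamma'}{\Gamma}(\sigma+i\tau)\Big|=\sum_{m\ge0}\frac{|\tau|}{(m+\sigma)^2+\tau^2}\le\frac1{2\sigma}+\frac\pi2 .
\]
Apply this to each factor of \eqref{eq:q}.
\end{proof}

\begin{proposition}\label{prop:mass}
Uniformly for $\alpha\in\R^{n+1}$ and $0\le\eps\le1$,
\begin{equation}\label{eq:mass}
\int_{\R^n}(1+\|\alpha\|+\|x\|)^\eps\,q(x,\alpha)\mu(x)\,dx\asymp(1+\|\alpha\|)^\eps .
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may suppose that $\alpha_1\le\dots\le\alpha_{n+1}$, and integrate only over $x_1\le\dots\le x_n$. By Lemma \ref{lem:lip}, replacing each $\alpha_k$ by $\alpha_k+k$ changes both sides of \eqref{eq:mass} by factors $\asymp1$. So we may also suppose that each interval $I_l=[\alpha_l,\alpha_{l+1}]$ has length $|I_l|\ge1$.

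Put $\phi(\tau)=(1+|\tau|)^{-1/2}\min(1,e^{\pi\tau})$. Stirling's formula gives
\[
\big|\Gamma\big(\tfrac14\pm\tfrac{i\tau}2\big)\big|^2\asymp\phi(\tau)e^{-\pi\tau/2}\quad(\tau\in\R),\qquad
\big|\Gamma\big(\tfrac12+\tfrac{i\tau}2\big)\big|^2\asymp e^{-\pi\tau/2}\quad(\tau\ge0).
\]
Now consider the identities
\begin{equation}\label{eq:pair}
(x_l-\alpha_k)+(\alpha_{l+1}-x_k)=(x_l-x_k)+(\alpha_{l+1}-\alpha_k),\qquad1\le k\le l\le n.
\end{equation}
Up to sign, each difference in the numerator of \eqref{eq:q} occurs exactly once on the left. Each difference in the denominator occurs exactly once on the right, and the remaining terms $x_l-x_l$ are zero. Hence all the factors $e^{-\pi\tau/2}$ cancel, and
\begin{equation}\label{eq:factor}
q(x,\alpha)\mu(x)\asymp\prod_{1\le k\le l\le n}w_{kl},\qquad w_{kl}=(1+x_l-x_k)\,\phi(x_l-\alpha_k)\,\phi(\alpha_{l+1}-x_k).
\end{equation}

For the lower bound, confine each $x_l$ to the middle third of $I_l$. Both arguments of $\phi$ in $w_{kl}$ then lie in $[0,\alpha_{l+1}-\alpha_k]$, so
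\[
w_{kl}\ge\frac{1+x_l-x_k}{1+\alpha_{l+1}-\alpha_k}.
\]
Thus $w_{ll}\ge1/(2|I_l|)$. For $k<l$ the interval $[x_k,x_l]$ covers at least a third of each of $I_k,\dots,I_l$, so $w_{kl}\ge1/3$. The region has volume $\prod_l(|I_l|/3)$, and therefore $\int q\mu\gg1$. This implies the lower bound in \eqref{eq:mass}.

For the upper bound, let $d_l$ be the distance from $x_l$ to $I_l$, and let $d=d_1+\dots+d_n$. Since $x_k\ge\alpha_k-d$ and $x_l\le\alpha_{l+1}+d$, we have
\[
1+x_l-x_k\le(1+d)\min\big(1+|x_l-\alpha_k|,\ 1+|\alpha_{l+1}-x_k|\big).
\]
So $w_{kl}\le1+d$ for $k<l$. On the diagonal, the definition of $\phi$ gives
\[
w_{ll}\le e^{-\pi d_l}\,|x_l-\alpha_l|^{-1/2}\,|\alpha_{l+1}-x_l|^{-1/2}.
\]
Also $1+\|\alpha\|+\|x\|\ll(1+\|\alpha\|)(1+d)$. The powers of $1+d$ are absorbed by $e^{-(\pi-1)d}$, so the left side of \eqref{eq:mass} is
\[
\ll(1+\|\alpha\|)^\eps\prod_{l=1}^n\int_\R\frac{e^{-d_l}\,dx_l}{|x_l-\alpha_l|^{1/2}\,|\alpha_{l+1}-x_l|^{1/2}}.
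\]
In the $l$-th integral the interval $I_l$ contributes exactly $\pi$. Because $|I_l|\ge1$, its complement contributes at most $2\int_0^\infty e^{-\tau}\tau^{-1/2}\,d\tau=2\sqrt\pi$.
\end{proof}

\section{The upper bound}\label{sec:upper}
The generalized Lindel\"of Hypothesis gives, for $u\in\cS$ and $t\in\R$,
\begin{equation}\label{eq:Lindelof}
|L(1/2+it,F\times\overline u)|^2\ll(1+\|\alpha\|+\|\beta_u-t\|)^\eps ,
\end{equation}
since the analytic conductor is $\asymp\prod_{k,l}(1+|t+\alpha_k-\beta_{u,l}|)$. This includes the Eisenstein series, for which the $L$-value is a product of at most $n$ cuspidal Rankin-Selberg $L$-values on the critical line.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $0<\eps\le1$. The function $h(x)=(1+\|\alpha\|+\|x\|)^\eps q(x,\alpha)$ is symmetric, and it is log-Lipschitz by Lemma \ref{lem:lip}. Using \eqref{eq:norm}, \eqref{eq:Lindelof} and \eqref{eq:sumUpper}, and then Proposition \ref{prop:mass}, we obtain
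\[
N(F)\ll|A_F(1)|^2\int_{\R^n}h(x)\mu(x)\,dx\ll|A_F(1)|^2\lambda(F)^{\eps}.
\]
The theorem now follows from \eqref{eq:first}.
\end{proof}

\section{The lower bound}\label{sec:lower}
The following unconditional estimate takes the place of \eqref{eq:Lindelof}.

\begin{proposition}\label{prop:mean}
Let $u\in\cS_0$, and let $h$ be a log-Lipschitz function on $\R$. Then
\begin{equation}
\int_\R|L(1/2+it,F\times\overline u)|^2\,h(t)\,dt\gg\int_\R h(t)\,dt ,
\end{equation}
with an implied constant independent of $F$ and $u$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Discard the Eisenstein series from \eqref{eq:norm}. By Lemma \ref{lem:lip}, we may apply Proposition \ref{prop:mean} with $h(t)=q(\beta_u-t,\alpha)$, and afterwards \eqref{eq:sumLower}. This gives
\[
\frac{N(F)}{|A_F(1)|^2}\gg\sum_{u\in\cS_0}|B_u(1)|^2\int_\R q(\beta_u-t,\alpha)\,dt\gg\int_{\R^n}q(x,\alpha)\mu(x)\,dx .
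\]
The last integral is $\gg1$ by Proposition \ref{prop:mass} with $\eps=0$. Proposition \ref{prop:first} supplies the remaining inequality in \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Write $L(s)=L(s,F\times\overline u)$. The first coefficient of a Hecke-Maass cusp form is nonzero. So Lemma \ref{lem:unfold} and Stirling's formula show that $L(s)$ is entire and grows at most exponentially in $|\im s|$ in vertical strips. No uniformity is needed here, as this serves only to move a contour.

The function $L(s)$ has an Euler product of degree $n(n+1)$, whose local parameters at $p$ are the products of a Satake parameter of $F$ with one of $\overline u$ \cite[Chapter 12]{Goldfeld}. Each Satake parameter has modulus at most $p^{1/2}$ \cite[Corollary 2.5]{JS}. Comparing Dirichlet coefficients, we get $|L(s)-1|\le\zeta(\re s-1)^{n(n+1)}-1$ for $\re s>2$. Hence there is an $A>0$, depending only on $n$, such that $\re L(s)\ge1/2$ on the line $\re s=1/2+A$.

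Let $T\in\R$ and $s_0=1/2+A+iT$. On the line through $s_0$, the kernel $e^{(s-s_0)^2}$ equals $e^{-(t-T)^2}$, where $t=\im s$. On the critical line it has modulus $e^{A^2-(t-T)^2}$. Moving the contour from the first line to the second, we find
\[
\frac{\sqrt\pi}2\le\Big|\int_{(1/2+A)}L(s)e^{(s-s_0)^2}\,ds\Big|\le e^{A^2}\int_\R|L(1/2+it)|\,e^{-(t-T)^2}\,dt .
\]
By the Cauchy-Schwarz inequality,
\[
\int_\R|L(1/2+it)|^2\,e^{-(t-T)^2}\,dt\gg1\qquad\text{for every }T\in\R .
\]
Multiply by $h(T)$ and integrate over $T$. The proposition follows, because \eqref{eq:lip} gives
\[
\int_\R h(T)e^{-(t-T)^2}\,dT\le h(t)\int_\R e^{C|\tau|-\tau^2}\,d\tau\ll h(t).\qedhere
\]
\end{proof}

\section{An exact formula}\label{sec:exact}
Conjecture 1.3 of \cite{LLY} predicts that $N(F)\sim C_n(\alpha)\log\lambda(F)$. In their Section 9, $C_n(\alpha)$ is identified with a constant multiple of $\int_{\R^n}q(x,\alpha)\mu_0(x)\,dx$, where
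\[
\mu_0(x)=\prod_{1\le k<l\le n}\frac{\big|\Gamma\big(\frac12+\frac{i(x_k-x_l)}2\big)\big|^2}{\big|\Gamma\big(\frac{i(x_k-x_l)}2\big)\big|^2}
\]
is the Plancherel density. They leave open whether this integral is asymptotically independent of $\alpha$ when $n>1$. We make no claim about the conjecture itself, but the integral is exactly constant.

\begin{proposition}\label{prop:exact}
For every $\alpha\in\R^{n+1}$,
\begin{equation}
\int_{\R^n}q(x,\alpha)\mu_0(x)\,dx=n!\,(4\pi)^n\,\frac{\pi^{(n+1)/2}}{\Gamma(\frac{n+1}2)}.
\end{equation}
\end{proposition}

\begin{proof}
Gustafson's extension of Barnes' first lemma \cite[(5.2)]{Gustafson} states that, if $a_k$ and $b_k$ have positive real parts for $1\le k\le n+1$, then
\[
\frac1{(2\pi i)^n}\int_{(i\R)^n}\frac{\prod_{k=1}^{n+1}\prod_{l=1}^n\Gamma(a_k-z_l)\Gamma(b_k+z_l)}{\prod_{j\ne l}\Gamma(z_j-z_l)}\,dz
=n!\,\frac{\prod_{j,k=1}^{n+1}\Gamma(a_j+b_k)}{\Gamma\big(\sum_k(a_k+b_k)\big)}.
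\]
Take $a_k=\overline{b_k}=\frac14+\frac{i\alpha_k}2$ and $z_l=ix_l/2$. On the right, the factors with $j=k$ give $\pi^{(n+1)/2}$. Those with $j\ne k$ give the first product in the denominator of \eqref{eq:q}.
\end{proof}

\end{document}
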